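# A residue proof of the Conrey–Snaith $n$-correlation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrey and Snaith showed that the smoothed $n$-correlation of the eigenangles of a random unitary matrix has the main term that Rudnick and Sarnak found for the zeros of $\zeta$. We give a short proof from first principles. The only fact about $U(N)$ that we quote is Weyl's integration formula, and the heart of the proof is one sum of residues at simple poles. We use no ratios theorem, characters, Schur functions or cumulants. We also find the sharp error term, which improves the stated one in one range and corrects it in another.

## 1. The theorem

Fix $n\ge1$. Write $|\xi|=|\xi_1|+\dots+|\xi_n|$. Let $H\subset\mathbb R^n$ be the hyperplane $\xi_1+\dots+\xi_n=0$, with the measure
$$\delta(\xi_1+\dots+\xi_n)\,d\xi_1\cdots d\xi_n=d\xi_1\cdots d\xi_{n-1}.$$

Let $g_1,\dots,g_n\in C_c^\infty(\mathbb R)$. Let $\Phi\in C^\infty(\mathbb R^n)$ vanish for $|\xi|>2-\epsilon$, where $\epsilon>0$. We do not assume that $\Phi$ is even or symmetric. Put
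$$h_j(u)=\int_{\mathbb R}g_j(t)e^{iut}\,dt,\qquad \kappa=\int_{\mathbb R}h_1(u)\cdots h_n(u)\,du,\qquad f(w)=\int_H\Phi(\xi)e^{-2\pi i w\cdot\xi}\,d\xi .$$
Write $g(y)=g_1(y_1)\cdots g_n(y_n)$, and choose $\rho>0$ so that $g$ vanishes for $|y|>\rho$.

Let $U\in U(N)$ be Haar distributed, with eigenvalues $x_j=e^{i\theta_j}$ for $1\le j\le N$. Extend the angles to all $j\in\mathbb Z$ by $\theta_{j+N}=\theta_j+2\pi$. The quantity of interest is
$$S(N,T)=\mathbb E\sum_{j_1,\dots,j_n\in\mathbb Z}F(\theta_{j_1},\dots,\theta_{j_n}),\qquad F(w)=f\Big(\frac{Nw}{2\pi}\Big)\prod_{j=1}^n h_j\Big(\frac{w_j}{T}\Big).$$

A *pairing* $P$ is a list of $r\ge0$ ordered pairs $(\alpha_s,\beta_s)$, with $\alpha_1<\dots<\alpha_r$, whose $2r$ entries are distinct elements of $\{1,\dots,n\}$. With $\mathbf e_1,\dots,\mathbf e_n$ the standard basis, put
$$\mathbf e_P(v)=\sum_{s=1}^r v_s(\mathbf e_{\alpha_s}-\mathbf e_{\beta_s}),\qquad \Phi_P(v)=v_1\cdots v_r\,\Phi(\mathbf e_P(v)).$$
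Define the main term and its Riemann sum by
$$I(\Phi)=\sum_P\int_{(0,\infty)^r}\Phi_P(v)\,dv,\qquad I_N(\Phi)=\sum_P\frac1{N^r}\sum_{m\in\mathbb Z_{>0}^r}\Phi_P\Big(\frac mN\Big).$$
The empty pairing contributes $\Phi(0)$ to each.

A pairing is the same thing as a quadruple $(K,L,M,\sigma)$ in [CS], so $I(\Phi)$ is their main term. Adding up the $2^r$ orientations of $r$ unordered pairs gives the Rudnick–Sarnak form $\int_{\mathbb R^r}|v_1\cdots v_r|\,\Phi(\mathbf e_P(v))\,dv$ of [RS, Theorem 3.1].

The main result of Conrey and Snaith [CS, Theorem 3] is stated as
$$S(N,T)=\frac{\kappa NT}{2\pi}I(\Phi)+O(N),\tag{CS}$$
with $N$ large and $T$ large in terms of $N$. We prove the following.

**Theorem.** *For all $N\ge1$ and $T>0$ with $NT\ge\rho/\epsilon$,*
$$S(N,T)=\frac{\kappa NT}{2\pi}I_N(\Phi)+O(1),\tag{1}$$
$$S(N,T)=\frac{\kappa NT}{2\pi}I(\Phi)+O\Big(1+\frac TN\Big).\tag{2}$$
*The implied constants depend only on $n$, $g$ and $\Phi$.*

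For $T=O(N^2)$, formula (2) gives (CS), and for $T=o(N^2)$ it is stronger. **When $T/N^2\to\infty$, the error term in (CS) is false in general.** Section 5 gives a counterexample, which also shows that the term $T/N$ in (2) is sharp. So we obtain (CS) in the whole range where it holds, and its correct form elsewhere.

The conclusion that Conrey and Snaith draw is unaffected. By (2), $S(N,T)/(NT)\to\kappa I(\Phi)/2\pi$ as $N\to\infty$, uniformly for $T\ge1$.

## 2. Earlier proofs, and what is new

There are three earlier routes to the main term.

1. Rudnick and Sarnak [RS] match it with the sine-kernel determinant by a long combinatorial argument.

2. Conrey and Snaith [CS] start from their correlation formula [CS08], which comes from differentiating the ratios theorem. They truncate that formula by shifting contours, for any size of support, and then evaluate the terms that survive for the support considered here.

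3. Entin [E, §5] gives the shortest route I know. He treats a periodized statistic with symmetric $\Phi$ and no weights $h_j$, with normalized error $O(1/N)$. He expands in traces of powers of $U$, as Hughes and Rudnick had done for linear statistics (see [HR, §1.1]), and applies the Diaconis–Shahshahani moment formula [DS, DE].

In the third route, the difficulty lies in the moment formula. Its standard proof uses Schur functions, Frobenius's character formula and the orthogonality relations for the symmetric group. Other proofs use cumulants and combinatorial identities [S, HR], recurrences from integration by parts [PV], or Katz's equidistribution theorem [E]. Recent extensions to larger ranges rely on the ratios theorem [B+] or on characters and Toeplitz determinants [I].

We keep the expansion in traces. What is new is the following.

* The moment formula is obtained directly from the residue theorem and one differentiation. This replaces the representation theory, and the complete proof (Sections 3 and 4) takes about two pages.
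* The product rule gives the moments already as a sum over the pairings in (CS). Repeated frequencies, which [E] estimates separately, need no attention. We get an exact formula, (5) below, with the weights $h_j$ included.
* The error terms (1) and (2) are proved, and (CS) is corrected.

The statements of our two lemmas are classical. Lemma 1 is the Cauchy–Szegő reproducing formula [H] for class functions, and is a form of Cauchy's identity. Lemma 2 is the Diaconis–Shahshahani formula. Expanding the Cauchy kernel in power sums is a standard device [M, §I.4], and so is evaluating unitary averages of rational functions by residues (compare [BF]). We use none of these works as input.

Besides standard analysis, we quote only **Weyl's integration formula**. For a continuous symmetric function $\varphi$ of the eigenvalues,
$$\mathbb E\,\varphi(x)=\frac1{N!}\oint\!\cdots\!\oint\varphi(x)\prod_{j\ne l}\Big(1-\frac{x_l}{x_j}\Big)\prod_{j=1}^N\frac{dx_j}{2\pi i\,x_j},$$
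where each integral is over the unit circle.

## 3. The residue computation

**Lemma 1.** *Let $G$ be a symmetric polynomial in $N$ variables, and let $a_1,\dots,a_N$ be distinct points of the open unit disc. Then*
$$\mathbb E\Big[G(x)\prod_{j,l=1}^N\frac1{1-a_l/x_j}\Big]=G(a).$$

*Proof.* Put $Q(z)=\prod_l(z-a_l)$. In Weyl's formula the powers of each $x_j$ cancel, and the expectation becomes
$$\frac1{N!}\oint\!\cdots\!\oint G(x)\prod_{j\ne l}(x_j-x_l)\prod_{j}\frac{dx_j}{2\pi i\,Q(x_j)}.$$
Taking residues in one variable after another, we get
$$\frac1{N!}\sum_{x\in\{a_1,\dots,a_N\}^N}G(x)\,\frac{\prod_{j\ne l}(x_j-x_l)}{\prod_jQ'(x_j)}.$$
The fraction is $1$ if $x$ is one of the $N!$ permutations of $a$, and $0$ otherwise. ∎

Write $p_l=\operatorname{Tr}U^l=\sum_jx_j^l$ for $l\in\mathbb Z$, so that $p_0=N$. Haar measure is invariant under $U\mapsto e^{i\alpha}U$, and hence
$$\mathbb E[p_{l_1}\cdots p_{l_s}]=0\quad\text{unless}\quad l_1+\dots+l_s=0.\tag{3}$$

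**Lemma 2.** *If $k\in\mathbb Z^n\cap H$ and $|k|\le2N$, then*
$$\mathbb E[p_{-k_1}\cdots p_{-k_n}]=\sum_P\ \sum_{\substack{m\in\mathbb Z_{>0}^r\\ \mathbf e_P(m)=k}}N^{n-2r}\,m_1\cdots m_r .$$

*Proof.* Let $K=\{j:k_j>0\}$ and $L=\{j:k_j<0\}$. Then
$$\sum_{j\in K}k_j=\sum_{j\in L}|k_j|\le N,$$
so $G=\prod_{j\in L}p_{|k_j|}$ is a symmetric polynomial of degree at most $N$. Put $t_l=(a_1^l+\dots+a_N^l)/l$. Since $(1-z)^{-1}=\exp\sum_{l\ge1}z^l/l$, Lemma 1 reads
$$\mathbb E\Big[G\,\exp\Big(\sum_{l\ge1}t_l\,p_{-l}\Big)\Big]=\prod_{j\in L}|k_j|\,t_{|k_j|}.\tag{4}$$

Expand the exponential into monomials. The expansion converges absolutely and uniformly in $U$. By (3), a monomial containing some $p_{-l}$ with $l>N$ contributes nothing, because $\deg G\le N$. So we may restrict the sum in (4) to $l\le N$.

Both sides of (4) are now entire functions of $(t_1,\dots,t_N)$. The map $a\mapsto(t_1,\dots,t_N)$ has the nonzero Vandermonde Jacobian $\det(a_j^{l-1})$, so its image contains a nonempty open set. Therefore (4) holds for all $t\in\mathbb C^N$.

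Apply $\prod_{j\in K}\partial/\partial t_{k_j}$ and set $t=0$. On the right, a term of the product rule survives only if each linear factor is differentiated exactly once. Thus
$$\mathbb E\prod_{j\in K\cup L}p_{-k_j}=\sum_{\sigma}\prod_{j\in K}k_j,$$
where $\sigma$ runs over the bijections $K\to L$ with $k_{\sigma(j)}=-k_j$ for all $j\in K$.

These bijections correspond exactly to the solutions of $\mathbf e_P(m)=k$, through $P=((j,\sigma(j)))_{j\in K}$ and $m=(k_j)_{j\in K}$. Each index outside $K\cup L$ contributes a factor $p_0=N$. ∎

## 4. Proof of the theorem

**Step 1: Poisson summation.** By the definitions of $f$ and $h_j$,
$$F(w)=\int_H\int_{\mathbb R^n}\Phi(\xi)g(y)\,e^{-iw\cdot(N\xi-y/T)}\,dy\,d\xi=\int_{\mathbb R^n}W(u)e^{-iw\cdot u}\,du,$$
where
$$W(u)=T^n\int_H\Phi(\xi)\,g\big(T(N\xi-u)\big)\,d\xi .$$
The function $W$ is smooth and compactly supported. So $F$ is a Schwartz function, and Poisson summation gives
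$$\sum_{\nu\in\mathbb Z^n}F(w+2\pi\nu)=\sum_{k\in\mathbb Z^n}W(k)e^{-ik\cdot w}.$$
The sum on the right is finite. Sum over $w=(\theta_{j_1},\dots,\theta_{j_n})$ with $1\le j_1,\dots,j_n\le N$, take expectations, and use (3):
$$S(N,T)=\sum_{k\in\mathbb Z^n\cap H}W(k)\,\mathbb E[p_{-k_1}\cdots p_{-k_n}].$$

**Step 2: an exact formula.** For $k\in H$, substitute $\xi=k/N+y/(NT)$ with $y\in H$. Since $\dim H=n-1$, this gives
$$W(k)=\frac{NT}{N^n}\,\Psi\Big(\frac kN\Big),\qquad\text{where}\quad \Psi(\xi)=\int_Hg(y)\,\Phi\Big(\xi+\frac y{NT}\Big)\,dy .$$
As $\rho/(NT)\le\epsilon$, the function $\Psi$ vanishes for $|\xi|>2$. Hence only $|k|\le2N$ contributes, and Lemma 2 gives
$$S(N,T)=NT\sum_P\sum_{m\in\mathbb Z_{>0}^r}\frac{m_1\cdots m_r}{N^{2r}}\,\Psi\Big(\frac{\mathbf e_P(m)}N\Big)=NT\,I_N(\Psi).\tag{5}$$

**Step 3: replacing $\Psi$ by $\Phi$.** By Fourier inversion,
$$\int_Hg(y)\,dy=(g_1*\dots*g_n)(0)=\frac\kappa{2\pi}.$$
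Since $\Phi$ is Lipschitz, the difference $R=\Psi-\frac{\kappa}{2\pi}\Phi$ is uniformly $O(1/(NT))$. It vanishes for $|\xi|>2$, so only $m\in\{1,\dots,N\}^r$ contributes to $I_N(R)$. Each pairing therefore contributes at most $\sup|R|$ in absolute value. Thus $NT\,I_N(R)=O(1)$, and (5) gives (1).

**Step 4: replacing sums by integrals.** On $[0,\infty)^r$, the smooth function $\Phi_P$ vanishes if some $v_s=0$ or some $v_s\ge1$. So $N^{-r}\sum_m\Phi_P(m/N)$ is the trapezoidal rule of mesh $1/N$, applied in each variable to $\int_{[0,1]^r}\Phi_P$. Its error is $O(N^{-2})$. Hence $I_N(\Phi)=I(\Phi)+O(N^{-2})$, and (1) gives (2). ∎

## 5. The term $T/N$ cannot be removed

This section is not needed for the proof above.

Take $n=2$. Let $g_1=g_2$ be real, even and nonzero, so that $\kappa=\int h_1^2>0$. Let $\Phi$ be an even bump function with $\Phi(0)=1$, supported in $|\xi|\le1$. These choices satisfy all the hypotheses of [CS].

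Put $\psi(v)=v\,\Phi(v,-v)$. Then $\psi(0)=0$, $\psi'(0)=1$, and $\psi$ vanishes for $v\ge1/2$. There are two nonempty pairings, and the Euler–Maclaurin formula gives
$$I_N(\Phi)-I(\Phi)=2\Big(\frac1N\sum_{m\ge1}\psi\Big(\frac mN\Big)-\int_0^1\psi\Big)=-\frac1{6N^2}+O(N^{-4}).$$
By (1),
$$S(N,T)-\frac{\kappa NT}{2\pi}I(\Phi)=-\frac{\kappa}{12\pi}\,\frac TN+O\Big(1+\frac T{N^3}\Big).$$
If $N$ is sufficiently large and $T/N^2\to\infty$, this has exact order $T/N$ and is not $O(N)$.

The discrepancy arises in [CS, §5]. There an infinite vertical contour is moved across the poles of $(z'/z)'(w)=e^{-w}/(1-e^{-w})^2$. This function has a double pole at every point of $2\pi i\mathbb Z$, but only the pole at $0$ is counted.
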